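\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}

\begin{document}
\title[A necessary and sufficient form of Berman's condition]{A Necessary and Sufficient Form of Berman's Condition and the Uniform Double-Sum Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $X_i$, $i\ge1$, be centered, jointly Gaussian random variables with unit variance, and let $V(n)$ be the largest variance of an average of $n$ of them. Classical results give sufficient conditions, such as Berman's, for high exceedances to behave like independent events. We show that when this behaviour is required uniformly in the thresholds, the problem has an exact solution in terms of $V$. The logarithm of the largest factor lost by the union bound is of order $\sup_nV(n)\ln n$, with universal constants. The second Borel--Cantelli lemma holds for all boundaries if and only if $V(n)=O(1/\ln n)$. For correlations bounded away from $1$, the Gumbel limit along all index sets and the Poisson approximation for all high boundaries hold if and only if $V(n)=o(1/\ln n)$. We give three applications: i) the same criterion for homogeneous functionals of Gaussian fields, ii) two-sided bounds for the uniform rate of concentration of Gaussian maxima, and iii) a class of stationary sequences for which the critical size of correlations is $1/\sqrt{\ln n}$ instead of $1/\ln n$.

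{\bf Key Words}: Berman's condition; uniform double-sum method; Poisson approximation; Borel--Cantelli lemma; homogeneous functionals; dependent random choice.

{\bf AMS Classification:} Primary 60G15; secondary 60G70, 60F20

\section{Introduction}

Let $X_i$, $i\ge1$, be a centered stationary Gaussian sequence with unit variance and correlation function $r$. Denote by $\Psi$ the standard normal tail, define $b_n$ by $\Psi(b_n)=1/n$, and put $M_A=\max_{i\in A}X_i$. Berman \cite{Ber} proved that if
\begin{equation}\label{berman}
r(n)\ln n\to0,\quad n\to\infty,
\end{equation}
then the maxima over $A_n=\{1,\dots,n\}$ have the same limit as in the independent case:
\begin{equation}\label{gumbel}
\lim_{n\to\infty}\pk{b_n(M_{A_n}-b_n)\le x}=\exp(-e^{-x}),\quad x\in\R.
\end{equation}
Together with the local theory of Pickands \cite{Pic}, this condition underlies much of the limit theory of Gaussian extremes; see \cite{LLR,Pit}. Its rate cannot be improved for regularly decaying $r$, see \cite{MY,LM}. However, \eqref{berman} is not necessary, and weaker sufficient conditions for initial segments were found in \cite{LLR78,Mit}.

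Trends, variance profiles and irregular sampling lead to events $\{X_i>u_i\}$ with unequal thresholds. The {\it double-sum method} treats unions of such events, and of their continuous-parameter analogues, in two steps:\\
a) the probabilities of the single events are approximated uniformly in the thresholds;\\
b) the contribution of pairs of events is shown to be negligible.

D\c{e}bicki, Hashorva and Liu \cite{DHL} carried out step a) for general homogeneous functionals. On large index sets, step b) has rested on sufficient conditions modelled on \eqref{berman}. Under such a condition H\"usler \cite{H83} obtained the approximation
\begin{equation}\label{poisson}
\pk{X_i\le u_i,\ i\in A}-\exp\Bigl(-\sum_{i\in A}\Psi(u_i)\Bigr)\to0,\quad \min_{i\in A}u_i\to\infty,
\end{equation}
for arbitrary boundaries; see also \cite{H90,IRZZ}. Likewise, Pathak and Qualls \cite{PQ} proved an integral test for monotone boundaries when $r(t)=O(1/\ln t)$.

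It is natural to ask which Gaussian families have these properties uniformly in the thresholds. The only characterisation of this kind known to us concerns the first-order behaviour. Gao and Stoev \cite{GS} showed that $M_{A_n}/b_n\to1$ in probability for all sets $A_n$ of size $n$ if and only if, for each $\tau>0$, the number of correlations above $\tau$ in a row of the covariance matrix is bounded.

In this contribution we answer the question at the level of \eqref{gumbel}, \eqref{poisson} and the Borel--Cantelli lemma, with no stationarity or other structure. Everything is decided by
\begin{equation}\label{V}
V(n)=\sup_{|A|=n}Var\Bigl(\frac1n\sum_{i\in A}X_i\Bigr).
\end{equation}
The union bound is uniformly sharp up to a constant factor exactly when $V(n)\ln n$ is bounded. Apart from an obvious condition on pairs, \eqref{poisson} holds exactly when $V(n)\ln n\to0$, and this is also equivalent to the negligibility of the double sum. Thus the double-sum method succeeds whenever its uniform conclusion is true.

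Necessity comes from the Cameron--Martin theorem. The difficulty lies in sufficiency. The condition on $V$ allows a variable to have $n$ correlations almost as large as $1/\sqrt{\ln n}$, and inserting this size into Berman's comparison inequality gives a divergent bound. We show that the condition nevertheless forces the rescaled correlation of a typical pair to be sub-Gaussian (Lemma \ref{drc}). The proof adapts dependent random choice from extremal combinatorics \cite{FS}, together with Maurey's idea of averaging a small random sample \cite{Pis}. Uniformity is essential here: we do not characterise \eqref{gumbel} for the initial segments alone.

The main results are stated in Section 2 and the applications in Section 3. Section 4 contains the proofs, and three technical lemmas are placed in the Appendix.

\section{Main Result}

Let $X_i$, $i\in I$, be a finite or countable family of centered, jointly Gaussian random variables with unit variance and correlations $r_{ij}$. Let $\G$ be their closed linear span in $L^2$, with inner product $\ip{\cdot}{\cdot}$ and norm $\|\cdot\|$. Define $V$ by \eqref{V}, with $V(n)=0$ for $n>|I|$ and $V(x)=V(\lceil x\rceil)$ for real $x\ge1$. The function $V$ is non-increasing, since an average over $n+1$ indices is a mean of averages over $n$ indices.

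A {\it boundary} is a finite non-empty set $A\subset I$ together with real thresholds $u_i$, $i\in A$. It has {\it height} $u$ if all $u_i\ge u$, and its {\it mass} is $\lambda=\sum_{i\in A}\Psi(u_i)$. We write
$$c_{ij}=\pk{X_i>u_i,X_j>u_j}-\Psi(u_i)\Psi(u_j).$$
The first result compares the following two quantities, where the first supremum runs over all boundaries:
$$\mathcal L=\sup\frac{\min(1,\lambda)}{\pk{X_i>u_i\text{ for some }i\in A}}\in[1,\infty],\qquad \kappa=\sup_{n\ge2}V(n)\ln n\in[0,\infty].$$

\begin{theo}\label{T1}
There is a universal constant $C$ such that for every Gaussian family as above
$$C^{-1}(1+\kappa)\le 1+\ln\mathcal L\le C(1+\kappa).$$
\end{theo}

In the next two theorems $I=\N$. For a sequence $h=(h_i)$ we denote by $h_n^*=\inf\{x\ge 0:\#\{i:|h_i|>x\}<n\}$ its decreasing rearrangement.

\begin{theo}\label{T2}
The following are equivalent:\\
i) $V(n)=O(1/\ln n)$;\\
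ii) every Cameron--Martin sequence $h_i=\ip{X_i}{\theta}$, $\theta\in\G$, satisfies $h_n^*=O(1/\sqrt{\ln n})$;\\
iii) for every real sequence $(u_i)$ with $\sum_i\Psi(u_i)=\infty$, almost surely $X_i>u_i$ infinitely often.
\end{theo}

\begin{theo}\label{T3}
Suppose that $r_{ij}<1$ for $i\ne j$. The following are equivalent:\\
i) $V(n)\ln n\to0$ and $\sup_{i\ne j}r_{ij}<1$;\\
ii) for every $\Lambda>0$, $\sum_{i,j\in A,\,i\ne j}|c_{ij}|\to0$ as $u\to\infty$, uniformly over boundaries of height $u$ and mass at most $\Lambda$;\\
iii) with the same uniformity, the total variation distance between the law of $(\ind{X_i>u_i})_{i\in A}$ and the product of its marginals tends to $0$;\\
iv) \eqref{poisson} holds uniformly over all boundaries of height $u$, as $u\to\infty$;\\
v) \eqref{gumbel} holds for every sequence of sets $A_n\subset\N$ with $|A_n|=n$.
\end{theo}

\begin{remark}\label{rem}
i) Let $r^*(n)$ be the supremum over $i$ of the $n$-th term in the decreasing rearrangement of the row $(r_{ij})_{j\in I}$. By \eqref{count} below and by summing over rows,
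$$r^*(2n)^2\le V(n)\le\frac1n\sum_{k\le n}r^*(k).$$
Hence \eqref{berman} implies $V(n)\ln n\to0$. If $r$ is non-negative and non-increasing, then $V(n)\ge r(n)$ and the two conditions coincide. Section \ref{s.riesz} shows that $V$ can also be of the order of the lower bound.\\
ii) For a stationary sequence, $V(n)\to0$ implies $r(n)\to0$ and excludes periodicity. The assumptions on $r_{ij}$ in Theorem \ref{T3} are then consequences of $V(n)\ln n\to0$.
\end{remark}

All sufficiency statements follow from one non-asymptotic bound for the double sum. Fix $\rho\in[0,1)$ and put $\gamma=(1-\rho)/16$. For a boundary of height $u\ge1$ and $\sigma>0$ consider the condition\\
{\bf B:} for all $a\ge u$ and all $\theta\in\G$ with $\|\theta\|\le1$,
$$\#\{i\in A:\ u_i\le2a,\ u_i|\ip{X_i}{\theta}|>\sigma\}\le e^{\gamma a^2}.$$

\begin{prop}\label{P}
Under {\bf B}, with a constant $C$ depending only on $\rho$,
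$$\sum_{i,j\in A:\ r_{ij}\le\rho}|c_{ij}|\le Ce^{C\sigma^2}\bigl(\sigma\lambda^2+\lambda e^{-\gamma u^2}\bigr).$$
\end{prop}

\section{Applications}

\subsection{Homogeneous Functionals of Gaussian Fields}
Let $X(t)$, $t\in T$, be a centered Gaussian field with unit variance, where $T$ is a disjoint union of non-empty {\it blocks} $T_k$, $k\in\N$. We assume\\
{\bf A:} $\sup\{\E X(s)X(t):\ s\in T_k,\ t\in T_l,\ k\ne l\}<1$.\\
Define $V_*(n)$ as in \eqref{V}, using sets of $n$ points taken from $n$ different blocks.

Fix constants $G\ge 1$, $\nu>0$ and a compact set $E\subset\R^d$ with $0\in E$. A {\it window} is a field $\xi(t)=X(\varphi(t))$, $t\in E$, with continuous trajectories, where $\varphi$ maps $E$ into one block. A {\it system of height $u$} is a finite family of windows $\xi_j$, thresholds $u_j\ge u$ and functionals $\Gamma_j:C(E)\to\R$ such that\\
{\bf W1:} $u_j^2\,Var(\xi_j(t)-\xi_j(s))\le G|t-s|^\nu$ for $s,t\in E$;\\
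{\bf W2:} $\Gamma_j(f)\le\sup f$, $\ \Gamma_j(af+b)=a\Gamma_j(f)+b$ for $a>0$, $b\in\R$, and $|\Gamma_j(f)-\Gamma_j(g)|\le G\|f-g\|_\infty$;\\
{\bf W3:} $\sum_j\Psi(u_j)\le G$, and for $a\ge1$ each block carries at most $Ga^G$ windows with $u_j\le a$.

Condition {\bf W1} says that the windows live on the Pickands scale. Condition {\bf W2} describes the Lipschitz members of the class of functionals in \cite{DHL}, which include $\sup$, $\inf$ and $\sup\inf$. Put ${\bf I}=(\ind{\Gamma_j(\xi_j)>u_j})_j$. Let ${\bf I}'$ have the same law as ${\bf I}$ within each block, with different blocks independent.

\begin{theo}\label{T4}
Under {\bf A} the following are equivalent:\\
i) $V_*(n)\ln n\to0$;\\
ii) for all $E,G,\nu$, the total variation distance $d_{TV}({\bf I},{\bf I}')$ tends to $0$ as $u\to\infty$, uniformly over systems of height $u$.
\end{theo}

The law within a block is the subject of the local theory. For instance, suppose that i) holds, each block carries one window, and the system satisfies the assumptions of \cite[Theorem 2.1]{DHL} with a common $\Gamma$ and limiting constant $\mathcal H$. Then the probability of no exceedance is $\exp(-\mathcal H\sum_j\Psi(u_j))+o(1)$.

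Adjacent blocks can be treated as well. Let $X$ be a centered stationary Gaussian field on $\R^d$ with continuous trajectories, unit variance and $1-r(t)\sim|t|^\alpha$ as $t\to0$, where $\alpha\in(0,2]$. If $r(t)<1$ for $t\neq0$, then by \cite[Theorem 7.1]{Pit} there is a Pickands constant $\mathcal H_\alpha\in(0,\infty)$ such that for every non-degenerate rectangle $Q$
\begin{equation}\label{pick}
\pk{\sup_QX>u}\sim\mathcal H_\alpha\,{\rm vol}(Q)\,u^{2d/\alpha}\Psi(u),\quad u\to\infty.
\end{equation}

\begin{cor}\label{C1}
Define $V$ by \eqref{V}, using subsets of $\R^d$ with mutual distances at least $1$. If $V(n)\ln n\to0$, then as $u\to\infty$, uniformly over finite $K\subset\mathbb Z^d$ and $u_k\ge u$,
$$\pk{\sup_{k+[0,1]^d}X\le u_k,\ k\in K}-\exp\Bigl(-\mathcal H_\alpha\sum_{k\in K}u_k^{2d/\alpha}\Psi(u_k)\Bigr)\to0.$$
\end{cor}

\subsection{Rate of Concentration of Maxima}
We return to sequences and set
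$$\delta(n)=\sup_{|A|=n}\E\,|M_A/b_n-1|.$$
Let $N(\tau)$ be the largest number of correlations above $\tau$ in one row. Kartsioukas, Gao and Stoev \cite{KGS} bounded the rate at which $M_A/b_n\to1$ in probability by
\begin{equation}\label{kgs}
\tau+\frac{\ln N(\tau)}{\ln n}+\frac1{\ln n},\quad \tau=\tau(n),
\end{equation}
and left open whether this can be improved. By Remark \ref{rem}, finiteness of $N(\tau)$ for all $\tau>0$ follows from $V(n)\to0$, and the converse is seen from $V(n)\le\tau+N(\tau)/n$.

\begin{theo}\label{T5}
If $V(n)\to0$, then there is a constant $C$ such that for all large $n$
$$C^{-1}\Bigl(V(n^2)+\frac1{\ln n}\Bigr)\le\delta(n)\le C\Bigl(V(n^{1/20})+\frac1{\ln n}\Bigr).$$
In particular, $\delta(n)=O(1/\ln n)$ if and only if $V(n)=O(1/\ln n)$. If $V(n)=O(V(n^2))$, then $\delta(n)\asymp V(n)+1/\ln n$.
\end{theo}

\subsection{Riesz Products}\label{s.riesz}
For $\beta>0$ put $a_k=\frac12(\ln(k+2))^{-\beta}$. Let $X$ be the stationary sequence whose spectral measure is the Riesz product $\prod_{k\ge1}(1+2a_k\cos4^kx)\,dx/2\pi$. Its correlation function is
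$$r\Bigl(\sum_k\epsilon_k4^k\Bigr)=\prod_{k:\,\epsilon_k\ne0}a_k$$
for finite sums with digits $\epsilon_k\in\{0,\pm1\}$, and $r$ vanishes at all other integers; see \cite[Chapter V]{Zyg}.

\begin{prop}\label{P2}
For this sequence $V(n)\asymp(\ln n)^{-2\beta}$.
\end{prop}

Thus the statements of Theorem \ref{T3} hold if and only if $\beta>1/2$, and those of Theorem \ref{T2} if and only if $\beta\ge1/2$. Since $r(4^k)=a_k$, condition \eqref{berman} fails for every $\beta$, and even its rearranged form $r^*(n)\ln n\to0$ fails for $\beta\le1$. Moreover, $\delta(n)\asymp(\ln n)^{-\min(2\beta,1)}$, whereas \eqref{kgs} is at least $a_n\asymp(\ln n)^{-\beta}$. So \eqref{kgs} is not sharp for $\beta<1$.

\section{Proofs}

The letter $C$ stands for positive constants whose value may change between occurrences. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. We use $b_n^2\sim2\ln n$, the bound $\Psi(x)\le\frac12e^{-x^2/2}$ for $x\ge0$, and the relation $\Psi(u+x/u)\sim e^{-x}\Psi(u)$ as $u\to\infty$. By Mills' inequality, for $u\ge1$ and $x\in\R$,
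\begin{equation}\label{mills}
\phi(u)\le2u\Psi(u),\qquad u^{-1}\phi(u+x/u)\le2e^{-x}\Psi(u),\qquad\Psi(u+x/u)\le2e^{-x}\Psi(u).
\end{equation}

Let $\|\theta\|\le1$. If $n$ indices satisfied $\ip{X_i}{\theta}>\sqrt{V(n)}$, the average of these $X_i$ would have norm above $\sqrt{V(n)}$. Applying this to $\pm\theta$ gives
\begin{equation}\label{count}
\#\{i:|\ip{X_i}{\theta}|>\sqrt{V(n)}\}<2n.
\end{equation}
Put $n_a=\lceil e^{\gamma a^2/2}\rceil$, so that $4a^2\le 8\gamma^{-1}\ln n_a$. By \eqref{count}, the inequality in {\bf B} holds at a given $a$ as soon as
\begin{equation}\label{checkB}
8V(n_a)\ln n_a\le\gamma\sigma^2\quad\text{and}\quad2n_a\le e^{\gamma a^2}.
\end{equation}

The first lemma passes from linear functionals to the inner product of two independent vectors.

\begin{lem}\label{drc}
Let $v,w$ be independent, finitely valued random vectors in a real Hilbert space, with $\|v\|\le R$. Suppose that for every vector $\theta$
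$$\pk{|\ip{v}{\theta}|>\sigma\|\theta\|}\le p,\qquad\pk{|\ip{w}{\theta}|>\sigma\|\theta\|}\le p.$$
Then for every integer $m\ge1$
$$\pk{|\ip{v}{w}|>\sigma^2+\sigma R/\sqrt m}\le4p^{1/m}.$$
\end{lem}

{\bf Proof.} Let $v_1,\dots,v_m$ be independent copies of $v$, independent of $w$, and put $S_l=v_1+\dots+v_l$, $S_0=0$. By independence, outside an event of probability at most $mp$ we have
$$\ip{v_l}{S_{l-1}}\le\sigma\|S_{l-1}\|\quad(2\le l\le m),\qquad\ip{w}{S_m}\le\sigma\|S_m\|.$$
In that case $\|S_l\|^2\le(\|S_{l-1}\|+\sigma)^2+R^2$, and by induction $\|S_l\|\le l\sigma+\sqrt l\,R$. Hence $\ip{w}{S_m}\le mx$ with $x=\sigma^2+\sigma R/\sqrt m$, so the numbers $\ip{v_l}{w}$ cannot all exceed $x$. By Jensen's inequality,
$$\pk{\ip{v}{w}>x}^m\le\E\bigl[\pk{\ip{v}{w}>x\mid w}^m\bigr]=\pk{\ip{v_l}{w}>x,\ l\le m}\le mp.$$
Now use $m^{1/m}\le2$, and repeat the argument with $-w$. \QED

The second lemma is the source of all necessity statements.

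\begin{lem}\label{obs}
Let $|A|=n$ and $s^2=Var(n^{-1}\sum_{i\in A}X_i)$ with $s>0$. There is a set $B_0\subset A$ with $|B_0|\ge sn/2$ such that every $B\subset B_0$ with $m=|B|\ge7$ satisfies
\begin{align}
\pk{M_B>(1-s^2/64)b_m}&\le2e^{-s^2b_m^2/80},\label{obs1}\\
\pk{M_B\le b_m-xs/2}&\ge e^{-x^2}\,\pk{M_B\le b_m}^2,\quad x>0.\label{obs2}
\end{align}
\end{lem}

{\bf Proof.} Let $\theta=(sn)^{-1}\sum_{i\in A}X_i$, a standard normal variable, and put $h_i=\ip{X_i}{\theta}\le1$. The $h_i$ have mean $s$ over $A$, so $B_0=\{i\in A:h_i\ge s/2\}$ has at least $sn/2$ elements.

For $i\in B$ the variable $\theta-h_iX_i$ is independent of $X_i$ and has variance at most $1$. For $u>0$ it is less than $-su/4$ on the event $\{X_i>u,\ \theta\le su/4\}$. Splitting according to whether $\theta>su/4$, we get
$$\pk{M_B>u}\le(1+m\Psi(u))\Psi(su/4).$$
Take $u=(1-s^2/64)b_m$ and note that $b_m\ge1$. Then $m\Psi(u)\le2e^{s^2b_m^2/64}$ by \eqref{mills}, and $u^2\ge0.96\,b_m^2$. This gives \eqref{obs1}.

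Next, by the Cameron--Martin formula and the Cauchy--Schwarz inequality,
$$\pk{M_B\le b_m-xs/2}\ge\pk{\max_{i\in B}(X_i+xh_i)\le b_m}=\E\bigl[\ind{M_B\le b_m}e^{x\theta-x^2/2}\bigr]\ge\frac{\pk{M_B\le b_m}^2}{\E e^{-x\theta+x^2/2}},$$
which is \eqref{obs2}. \QED

If $s^2\ln n\ge\ve$ and $n$ is large in terms of $\ve$, then $m=|B_0|$ satisfies
\begin{equation}\label{size}
m\ge\sqrt n,\qquad s^2b_m^2\ge\tfrac12s^2\ln n.
\end{equation}

{\bf Proof of Proposition \ref{P}.} Put $p_i=\Psi(u_i)$, $v_i=u_iX_i\in\G$ and $K_{ij}=\ip{v_i}{v_j}=u_iu_jr_{ij}$. For {\it levels} $a\in\{u,2u,4u,\dots\}$ let
$$I_a=\{i\in A:a\le u_i<2a\},\qquad\lambda_a=\sum_{i\in I_a}p_i.$$
By symmetry it suffices to sum over pairs with $u_i\le u_j$. Then $i\in I_a$ and $j\in I_{a'}$ with $a\le a'$.

{\it \underline{Pairs with $|K_{ij}|>\sigma u_i$}.} For fixed $i$, condition {\bf B} with $\theta=X_i$ allows at most $e^{\gamma a'^2}$ such $j$ in $I_{a'}$. By \eqref{biv2} each of them has $|c_{ij}|\le4a'p_ie^{-4\gamma a'^2}$. Their total contribution is at most
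$$4\lambda\sum_{a'}a'e^{-3\gamma a'^2}\le C\lambda e^{-\gamma u^2}.$$

For all remaining pairs $|K_{ij}|\le2\sigma a$, and by \eqref{biv1}
\begin{equation}\label{rest}
|c_{ij}|\le2\pi p_ip_j|K_{ij}|e^{|K_{ij}|}.
\end{equation}
Call a level $a$ {\it thin} if $\lambda_a<e^{-a^2/4}$.

{\it \underline{Pairs involving a thin level}.} If either index lies in a thin level $a''$, then $|K_{ij}|\le2\sigma a''$. We use $xe^x\le e^{2x}$ and $4\sigma a''\le a''^2/8+32\sigma^2$. The contribution of these pairs is at most
$$4\pi\lambda\sum_{a''}e^{-a''^2/4+4\sigma a''}\le Ce^{32\sigma^2}\lambda e^{-u^2/8}.$$

{\it \underline{Pairs of levels which are not thin}.} Fix such levels $a\le a'$. Choose $i\in I_a$ and $j\in I_{a'}$ independently, with probabilities $p_i/\lambda_a$ and $p_j/\lambda_{a'}$. These probabilities are at most $e^{-a^2/4}$ and $e^{-a'^2/4}$, respectively. By {\bf B} and $\gamma\le1/16$, Lemma \ref{drc} applies to $v_i,v_j$ with $R=2a$ and $p=e^{-a^2/8}$.

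For $0<y\le2a$ take $m=\lceil4a^2/y^2\rceil\le8a^2/y^2$. Then $K=|K_{ij}|\ind{|K_{ij}|\le2\sigma a}$ satisfies
$$\pk{K>\sigma^2+\sigma y}\le4e^{-y^2/64}.$$
For $y>2a$ the left side vanishes, so this holds for all $y>0$. Consequently,
$$\E Ke^K\le(\E K^2)^{1/2}(\E e^{2K})^{1/2}\le C\sigma e^{C\sigma^2}.$$
By \eqref{rest} the pair of levels contributes at most $C\sigma e^{C\sigma^2}\lambda_a\lambda_{a'}$. Summing over $a,a'$ completes the proof. \QED

We record a consequence. Consider a boundary with $\lambda\le1$ which satisfies {\bf B} with $\rho=1/2$, that is, $\gamma=1/32$. Let $S$ be the number of exceedances and $D=\max_i\#\{j:r_{ij}>1/2\}$. Pairs with $r_{ij}>1/2$, including the diagonal, contribute at most $D\lambda$ to $\E S^2$. Hence by Proposition \ref{P}
\begin{equation}\label{second}
\pk{S>0}\ge\frac{\lambda^2}{\E S^2}\ge\frac{\lambda}{1+D+Ce^{C\sigma^2}}.
\end{equation}

{\bf Proof of Theorem \ref{T1}.} {\it \underline{Upper bound}.} Let $\kappa<\infty$. If some $u_i<1$, the probability of an exceedance is at least $\Psi(1)$. So we may assume that the boundary has height $1$. If $\lambda>1$, we delete indices until $1/2<\lambda\le1$.

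Take $\rho=1/2$ and $\sigma^2=C_0(1+\kappa)$ with a large universal $C_0$. For $a\le\sigma/2$ the set in {\bf B} is empty, and for $a>\sigma/2$ we have \eqref{checkB}. Thus {\bf B} holds with $u=1$. Further, $V(n)<1/4$ for $n=\lfloor e^{4\kappa}\rfloor+1$, so $D\le4e^{4\kappa}$ by \eqref{count}. Now \eqref{second} gives $\mathcal L\le e^{C(1+\kappa)}$.

{\it \underline{Lower bound}.} Let $A,n,s$ be as in Lemma \ref{obs}, with $s^2\ln n\ge1$ and $n$ larger than a universal constant. The boundary $u_i=b_m$ on $B_0$, where $m=|B_0|$, has mass $1$. By \eqref{obs1} and \eqref{size},
$$\mathcal L\ge\tfrac12e^{s^2\ln n/160}.$$
For all other sets $A$, the quantity $s^2\ln n$ is bounded by a universal constant. \QED

{\bf Proof of Theorem \ref{T2}.} By \eqref{count}, i) implies ii). Under ii), for each $\theta$ the numbers $\sqrt{\ln|A|}\,|A|^{-1}\sum_{i\in A}\ip{X_i}{\theta}$ are bounded over finite sets $A$. The uniform boundedness principle then yields i).

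{\it \underline{iii) implies i)}.} Suppose that $\kappa=\infty$. By \eqref{obs1} and \eqref{size} there are sets $B_k$ of sizes $m_k\ge2\sum_{l<k}m_l$ with $\pk{M_{B_k}>b_{m_k}}\le2^{-k}$. Put $u_i=b_{m_k}$ on $B_k\setminus\bigcup_{l<k}B_l$, and $u_i=i$ outside $\bigcup_kB_k$. Each $k$ contributes at least $1/2$ to $\sum_i\Psi(u_i)$, so this series diverges. Yet almost surely there are only finitely many exceedances.

{\it \underline{i) implies iii)}.} Choose $\ve_i\to0$ with $0<\ve_i\le\Psi(1)$ and $\sum_i\ve_i\Psi(u_i)=\infty$. Define $w_i$ by $\Psi(w_i)=\ve_i\Psi(u_i)$. Then $w_i\ge1$ and $w_i\to\infty$. By \eqref{mills}, for every fixed $x$ we have $w_i-x/w_i>u_i$ for large $i$. It therefore suffices to show that
$$\mathcal E=\Bigl\{\limsup_{i\to\infty}w_i(X_i-w_i)>-\infty\Bigr\}$$
has probability one. Theorem \ref{T1}, applied to long segments starting at arbitrarily large indices, gives $\mathbb P(\mathcal E)\ge\pk{X_i>w_i\text{ infinitely often}}\ge1/\mathcal L>0$. It remains to prove a zero-one law.

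Let $\theta_1,\theta_2,\dots$ be an orthonormal basis of $\G$. Fix $m$ and put $X_i'=X_i-\sum_{l\le m}\ip{X_i}{\theta_l}\theta_l$. With $\sigma$ as in the preceding proof, let
$$J=\{i:\ w_i|\ip{X_i}{\theta_l}|>\sigma\text{ for some }l\le m\}.$$
The verification of {\bf B} in that proof shows that for $a\ge1$ at most $me^{a^2/32}$ indices of $J$ have $a\le w_i<2a$. Hence $\sum_{i\in J}\Psi(w_i/2)<\infty$. So almost surely $\max(X_i,X_i')\le w_i/2$ for all but finitely many $i\in J$.

For $i\notin J$ we have $w_i|X_i-X_i'|\le\sigma\sum_{l\le m}|\theta_l|$. Thus replacing $X_i$ by $X_i'$ changes $\mathcal E$ only by a null set, and $\mathcal E$ is independent of $\theta_1,\dots,\theta_m$. Since $m$ is arbitrary, $\mathbb P(\mathcal E)\in\{0,1\}$. \QED

{\bf Proof of Theorem \ref{T3}.} Assume i) and take $\rho=\max(0,\sup_{i\ne j}r_{ij})$. By \eqref{checkB}, for each $\sigma>0$ condition {\bf B} holds for all boundaries of large enough height. In Proposition \ref{P} let $u\to\infty$ and then $\sigma\to0$ to get ii). Lemma \ref{tv} shows that ii) implies iii).

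Assume iii). Since $|\prod_i(1-\Psi(u_i))-e^{-\lambda}|\le\lambda\Psi(u)$, relation \eqref{poisson} holds uniformly for $\lambda\le\Lambda$. If $\lambda>\Lambda$, pass to a subset with mass in $(\Lambda-1,\Lambda]$. This shows that both terms in \eqref{poisson} are at most $e^{1-\Lambda}+o(1)$. As $\Lambda$ is arbitrary, iv) follows. Taking $u_i=b_n+x/b_n$ in iv) gives v).

Finally, assume v). If $V(n)\ln n\not\to0$, then Lemma \ref{obs} and \eqref{size} provide $c>0$ and sets $B$ of sizes $m\to\infty$ for which \eqref{obs2} holds with $s/2\ge c/b_m$. Passing to the limit in \eqref{obs2} gives
\begin{equation}\label{contra}
\exp(-e^{cx})\ge e^{-x^2-2},\quad x>0,
\end{equation}
which is false for large $x$. So $V(n)\ln n\to0$.

By \eqref{count}, each row now has only finitely many entries above $1/2$. If $\sup_{i\ne j}r_{ij}=1$, we can therefore find $n$ disjoint pairs with correlations arbitrarily close to $1$. Their union $A_{2n}$ can be chosen so that $\pk{M_{A_{2n}}>b_{2n}}\le1/2+1/n$. This contradicts v), because $1/2<1-e^{-1}$. \QED

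{\bf Proof of Theorem \ref{T4}.} Assume ii) and use constant windows, one per block, with $\Gamma_j=\sup$. This gives \eqref{gumbel} for all sets of points taken from different blocks. The argument leading to \eqref{contra} then proves i).

Assume i) and fix $\ve>0$. Take the finite sets $E'$ and $L$ from Lemma \ref{disc}, and consider the family of events
$$\{\xi_j(t)>u_j+l/u_j\},\quad t\in E',\ l\in L,$$
indexed by $(j,t,l)$. By that lemma and {\bf W3}, outside an event of probability $\ve G$ the vector ${\bf I}$ equals a function of these events, computed window by window. The same holds for ${\bf I}'$, with independent blocks. By Lemma \ref{tv},
$$d_{TV}({\bf I},{\bf I}')\le2\ve G+\Sigma,$$
where $\Sigma$ is the sum of the absolute covariances of those pairs of events that belong to different blocks.

We apply Proposition \ref{P} to this family, with $\rho\in[0,1)$ an upper bound for the supremum in {\bf A}. For large $u$ the thresholds lie in $[u_j-1,u_j+1]$. By \eqref{mills} the mass is bounded by a constant independent of $u$.

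To check {\bf B}, fix $\sigma>0$ and let $a\ge u-1$, $\|\theta\|\le1$. As in \eqref{count}, fewer than $2n_a$ blocks contain a point with $|\ip{X(t)}{\theta}|>\sqrt{V_*(n_a)}$. For large $u$ we have $2a\sqrt{V_*(n_a)}\le\sigma$. By {\bf W3}, the set in {\bf B} thus has at most
$$2n_a|E'||L|\,G(3a)^G\le e^{\gamma a^2}$$
elements. Hence $\Sigma\to0$ uniformly, on letting $u\to\infty$ and then $\sigma\to0$. Since $\ve$ is arbitrary, ii) follows. \QED

{\bf Proof of Corollary \ref{C1}.} By \eqref{count}, $r(t)\to0$ as $|t|\to\infty$. In particular $r$ has no period, so $r(t)<1$ for $t\ne0$. Hence {\bf A} holds for the blocks $T_k=k+[0,1-\ve]^d$, where $\ve\in(0,1)$.

Points from different blocks split into $2^d$ classes according to the parities of the coordinates of $k$. Within a class the mutual distances are at least $1$. Therefore
$$\sqrt{V_*(n)}\le2^d\Bigl(n^{-1/2}+\sqrt{V(\sqrt n)}\Bigr),$$
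and $V_*(n)\ln n\to0$.

As in the proof of Theorem \ref{T3}, we may assume that $\sum_ku_k^{2d/\alpha}\Psi(u_k)$ is bounded. Divide $T_k$ into $\lceil u_k^{2/\alpha}\rceil^d$ equal cubes. With threshold $u_k$ and $\Gamma=\sup$, these form a system satisfying {\bf W1--W3}. By Theorem \ref{T4} and \eqref{pick},
$$\pk{\sup_{T_k}X\le u_k,\ k\in K}=\exp\Bigl(-(1-\ve)^d\mathcal H_\alpha\sum_{k\in K}u_k^{2d/\alpha}\Psi(u_k)\Bigr)+o(1).$$
The rest of each unit cube is covered by $d$ rectangles of volume $\ve$. By \eqref{pick}, an exceedance on one of these rectangles has total probability at most $C\ve+o(1)$. Let $\ve\to0$. \QED

{\bf Proof of Theorem \ref{T5}.} {\it \underline{Lower bound}.} Nazarov's inequality \cite{CCK} states that $\pk{t<M_A\le t+\ve}\le\ve(\sqrt{2\ln n}+2)$ for $|A|=n$, $t\in\R$ and $\ve>0$. Hence $\delta(n)\ge1/(C\ln n)$.

Next, take a set of $n^2$ indices whose average has variance $s^2$. In view of the last bound we may assume that $s^2\ln n$ exceeds a large constant. Lemma \ref{obs} then gives a set $B$ of exactly $n$ indices for which the right side of \eqref{obs1} is at most $1/2$. Thus $\delta(n)\ge s^2/128$.

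{\it \underline{Upper bound}.} Let $|A|=n$ and $u_i=b_n$, so that $\lambda=1$. For large $n$ we have $2\lceil n^{1/20}\rceil\le e^{b_n^2/32}$. By \eqref{count}, condition {\bf B} holds with $\rho=1/2$, $u=b_n$ and $\sigma^2=1+b_n^2V(n^{1/20})$. Also, $D$ is bounded because $V(n)\to0$. Put $y=C_1\sigma^2$ with $C_1$ large. By \eqref{second} and \eqref{mills},
$$\pk{M_A>b_n}\ge e^{-y},\qquad\pk{M_A>b_n+3y/b_n}\le e^{-2y}.$$

By Ehrhard's inequality \cite{Ehr}, the function $g(t)=\Phi^{-1}(\pk{M_A\le t})$ is concave. As in \cite{PV}, we use this to control the lower tail by the upper one. For large $C_1$ the last display gives $g(b_n)\le1.5\sqrt y$ and $g(b_n+3y/b_n)\ge1.9\sqrt y$. By concavity,
$$g(b_n-xy/b_n)\le\sqrt y\,(2-x/8),\quad x\ge0.$$
So $\pk{M_A\le b_n-xy/b_n}\le\Phi(2-x/8)$ for $x\ge16$, and $\E(b_n-M_A)^+\le Cy/b_n$. By \eqref{mills}, $\E(M_A-b_n)^+\le2/b_n$. Hence $\delta(n)\le Cy/b_n^2$, which is the upper bound. The last two claims follow because $V$ is monotone. \QED

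{\bf Proof of Proposition \ref{P2}.} For $k\ne l$ we have $r(4^k-4^l)=a_ka_l$. The set $\{4,\dots,4^n\}$ therefore gives $V(n)\ge a_n^2$.

For the upper bound let $n$ be large and $m=\lceil n^{1/20}\rceil$. Let $W$ be the set of integers $w=\sum_{k\le m}\epsilon_k4^k$ with $r(w)>a_m^2$. Since $a_k\le1/2$, each $w\in W$ has $O(\ln\ln m)$ non-zero digits. At most four of these have index above $\exp(\sqrt{\ln m})$, since five would give $r(w)\le C(\ln m)^{-5\beta/2}<a_m^2$. Hence
$$|W|\le(2m+1)^4m^{o(1)}\le n^{1/4}.$$

Let $|A|=n$ and $i,j\in A$. If $r(i-j)>a_m^2$, then $i-j$ has at most one non-zero digit with index above $m$. So $i-j$ equals $w$ or $w\pm4^k$ for some $w\in W$ and $k>m$.

Fix $w$ and the sign, and join $i$ to $j$ whenever $i-j-w\in\{\pm4^k:k>m\}$ with that sign. This bipartite graph on two copies of $A$ has no $4$-cycle, because $4^k+4^l$ determines $\{k,l\}$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST} it has at most $2n^{3/2}$ edges. Consequently,
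$$V(n)\le a_m^2+n^{-2}|W|(n+4n^{3/2})\le C(\ln n)^{-2\beta},$$
as claimed. \QED

\section{Appendix}

The first two lemmas are versions of the normal comparison method of Berman and Piterbarg; see \cite{LLR,Pit}.

\begin{lem}
Let $(X,Y)$ be a standard Gaussian pair with correlation $r$, let $1\le x\le y$, and put $c=\pk{X>x,Y>y}-\Psi(x)\Psi(y)$. Then
\begin{align}
|c|&\le2\pi\,|r|xy\,e^{|r|xy}\,\Psi(x)\Psi(y),\label{biv1}\\
|c|&\le2x\Psi(x)e^{-(1-\rho)y^2/4}\quad\text{if }r\le\rho,\ \rho\in[0,1).\label{biv2}
\end{align}
\end{lem}

{\bf Proof.} By Plackett's identity,
$$c=\int_0^r\frac{e^{-q(t)/2}}{2\pi\sqrt{1-t^2}}\,dt,\qquad q(t)=\frac{x^2-2txy+y^2}{1-t^2}=x^2+\frac{(y-tx)^2}{1-t^2}.$$
We have $q(t)\ge x^2+y^2-2|t|xy$. For $t\le\rho$ we also have $q(t)\ge x^2+(1-\rho)y^2/2$. Both claims follow from $\arcsin|r|\le\pi|r|/2$ and \eqref{mills}. \QED

\begin{lem}\label{tv}
Let $Y=(Y_i)$ be a finite centered Gaussian vector with unit variances, whose coordinates are divided into groups. Let $Y'$ have the same law within each group, with different groups independent. Then the total variation distance between $(\ind{Y_i>u_i})_i$ and $(\ind{Y'_i>u_i})_i$ is at most
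$$\sum{}'\,\bigl|Cov(\ind{Y_i>u_i},\ind{Y_j>u_j})\bigr|,$$
where $\sum'$ runs over ordered pairs from different groups.
\end{lem}

{\bf Proof.} Let $F$ be the multilinear extension to the unit cube of a $\{0,1\}$-valued function of the indicators. Then $|\partial_i\partial_jF|\le2$ for $i\ne j$. Let $\psi_i$ be smooth, non-decreasing, $[0,1]$-valued approximations of $\ind{\cdot>u_i}$, constant outside a compact set. Take $Y'$ independent of $Y$ and put $Y^t=\sqrt t\,Y+\sqrt{1-t}\,Y'$. With $r_{ij}=\E Y_iY_j$, Gaussian integration by parts gives
$$\Bigl|\frac d{dt}\E F\bigl((\psi_i(Y_i^t))_i\bigr)\Bigr|\le\sum{}'\,|r_{ij}|\,\E\,\psi_i'(Y_i^t)\psi_j'(Y_j^t).$$
For $i,j$ in different groups, $Y_i^t$ and $Y_j^t$ have correlation $tr_{ij}$. So the integral over $t\in[0,1]$ of the $(i,j)$ term equals $|Cov(\psi_i(Y_i),\psi_j(Y_j))|$. Now let the $\psi_i$ converge to the indicators. \QED

The last lemma uses the conditioning argument behind the local lemmas of \cite{Pit,DHL}.

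\begin{lem}\label{disc}
Given $E,G,\nu$ and $\ve>0$, there are finite sets $E'\subset E$ and $L\subset\R$ and a number $u_0$ with the following property. If $\xi$, $u\ge u_0$ and $\Gamma$ satisfy {\bf W1--W2}, then $\ind{\Gamma(\xi)>u}$ coincides, outside an event of probability $\ve\Psi(u)$, with a function of the indicators $\ind{\xi(t)>u+l/u}$, $t\in E'$, $l\in L$.
\end{lem}

{\bf Proof.} Constants here depend only on $E,G,\nu$. Put $\chi=u(\xi-u)$. By {\bf W2}, $\Gamma(\xi)>u$ if and only if $\Gamma(\chi)>0$. Let $r(t)=\E\xi(t)\xi(0)$, and write
$$\chi=Y+rx-\mu,\qquad x=\chi(0),\quad Y=u(\xi-r\xi(0)),\quad\mu=u^2(1-r).$$
Then $x$ is independent of $Y$, and by \eqref{mills} its density is at most $2\Psi(u)e^{-x}$. Since $\mu(t)=\frac12\|u(\xi(t)-\xi(0))\|^2$, condition {\bf W1} gives $0\le\mu\le C$ and $|\mu(t)-\mu(s)|\le C|t-s|^{\nu/2}$. We take $u_0$ so large that $1-r\le1/(2G)\le1/2$.

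Let $\omega_\delta$ denote the modulus of continuity and put $Z=\|Y\|_\infty$. We have $Y(0)=0$ and $Var(Y(t)-Y(s))\le G|t-s|^\nu$. By Dudley's bound and the Borell--TIS inequality \cite{AT}, $\E e^{3Z}\le C$, and $\E\,\omega_\delta(Y)\to0$ uniformly as $\delta\to0$.

We need three estimates, for $R\ge1$ and $\eta,\delta>0$. First, $\sup\chi>-1$ implies $x>-2-2Z$, and always $\|\chi\|_\infty\le Z+|x|+C$. Hence
$$\pk{\sup\chi>-1,\ \|\chi\|_\infty>R}\le\frac{2\Psi(u)}R\,\E\int_{-2-2Z}^\infty(Z+|x|+C)e^{-x}dx\le\frac CR\Psi(u).$$
Second, by {\bf W2} the function $x\mapsto\Gamma(Y+rx-\mu)$ increases at rate at least $1-G\|1-r\|_\infty\ge1/2$. Given $Y$, the inequality $|\Gamma(\chi)|\le2G\eta$ thus confines $x$ to an interval of length $8G\eta$, and
$$\pk{\|\chi\|_\infty\le R,\ |\Gamma(\chi)|\le2G\eta}\le16G\eta e^R\Psi(u).$$
Third, $\chi=Y+x-(1+x/u^2)\mu$. For $\delta$ so small that $(1+R)\omega_\delta(\mu)\le\eta/2$, we get
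$$\pk{\|\chi\|_\infty\le R,\ \omega_\delta(\chi)>\eta}\le2e^R\Psi(u)\,\pk{\omega_\delta(Y)>\eta/2}.$$
Choose an integer $R$, then $\eta$ with $1/\eta\in\N$, and then $\delta$, so that each of the three probabilities is at most $\ve\Psi(u)/3$.

Let $L=\eta\mathbb Z\cap[-R,R]$. Let $[z]$ be the smallest element of $L$ which is at least $z$, with $[z]=R$ for $z>R$. Take a finite set $E'\subset E$ and a continuous partition of unity $(\psi_s)_{s\in E'}$ on $E$, with $\psi_s$ supported within distance $\delta$ of $s$. The function
$$\widetilde\chi=\sum_{s\in E'}[\chi(s)]\,\psi_s$$
is determined by the indicators in the statement.

If $\sup\chi\le-1$, then both $\Gamma(\chi)$ and $\Gamma(\widetilde\chi)$ are negative. Otherwise, outside the three events above, $\|\chi-\widetilde\chi\|_\infty\le2\eta$ and $|\Gamma(\chi)|>2G\eta$. By {\bf W2}, $\Gamma(\chi)$ and $\Gamma(\widetilde\chi)$ then have the same sign. Thus $\ind{\Gamma(\widetilde\chi)>0}$ is the required function. \QED

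\end{document}
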